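\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\heading}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\ck}{^{\vee}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{{\langle #1\rangle}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\U}{\mathcal U}
\newcommand{\hy}{\hat y}
\DeclareMathOperator{\Seed}{Seed}
\DeclareMathOperator{\Camb}{Camb}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Short proofs for combinatorial frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

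\begin{abstract}
Reading and Speyer showed that a labeled graph satisfying five axioms, called a framework, records the exchange matrices, $\mathbf c$-vectors and $\mathbf g$-vectors of a cluster algebra. They also showed that sortable elements furnish a framework for every acyclic exchange matrix. We give short proofs of both theorems. The first is proved for the graph itself, not only for its universal cover, from the Laurent phenomenon and an elementary inequality. No appeal is made to Laurent positivity or to simple connectivity. The second is proved from textbook facts about root systems, by showing that the Euler conditions and a finiteness condition characterize the label sets of sortable elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The seeds of a cluster algebra \cite{FZ1,FZ4} are defined by a recursion on rational functions, and much of the subject is devoted to replacing that recursion by a more tractable model. In \cite{RS}, Reading and Speyer gave axioms for such a model. A \newword{framework} is a graph $G$ in which each edge $e$ carries, at each of its ends $v$, a label $C(v,e)$ and a co-label $C\ck(v,e)$. The labels are vectors, and they change from vertex to vertex by a rule involving a skew-symmetric form $\omega$. Definitions are recalled in Section~\ref{frame sec}.

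The main theorem of \cite{RS} is the following dictionary. We state it in the form of \cite[Theorem~1.1]{RS}, with the further conclusions of \cite[Theorem~3.26]{RS} included.

\begin{theorem}\label{main}
Let $(G,C,C\ck)$ be a framework for a skew-symmetrizable integer matrix $B$. To each vertex $v$ of $G$ one can assign a seed $\Seed(v)$ of the cluster algebra with principal coefficients at $B$, indexed by the edges at $v$, so that:
\begin{enumerate}
\item The base vertex receives the initial seed.
\item If $e$ joins $v$ to $v'$, then $\Seed(v')$ is the mutation of $\Seed(v)$ in direction $e$.
\item The exchange matrix of $\Seed(v)$ has entries $\omega(C\ck(v,e),C(v,f))$.
\item Its $\mathbf c$-vectors are the labels $C(v,e)$. In particular, each has a definite sign.
\item Its $\mathbf g$-vectors are the basis dual to the co-labels $C\ck(v,e)$. In particular, they form a basis of the weight lattice.
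\item Its $F$-polynomials have constant term $1$.
\end{enumerate}
\end{theorem}

The theorem has an easy part and a hard part. The easy part is to verify the formulas along a walk in $G$. This is a calculation of a familiar kind \cite{FZ4,NZ,RS}, which we organize as a single induction. The hard part is to show that the seed does not depend on the walk, or in the language of \cite{RS}, that the framework is \newword{ample}. In \cite{RS}, the general theorem is proved on the universal cover of $G$, and ampleness is established for special frameworks by way of rank-two cycles and simple connectivity. Ampleness in general now follows from the theorem of Cao, Huang and Li \cite{CHL} that a seed is determined by its $\mathbf c$-vectors. Their proof and Nakanishi's simplification of it \cite[Theorem~4.8]{N} both rest on Laurent positivity, a deep theorem of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. We keep their idea of running a closed walk backwards, but we replace positivity by an inequality with a three-line proof (Lemma~\ref{bound}). The only theorem about cluster algebras that we quote is the Laurent phenomenon.

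The second principal result of \cite{RS} supplies frameworks to which the dictionary applies. It is \cite[Theorem~5.12]{RS}, together with the global properties announced in the introduction of that paper.

\begin{theorem}\label{camb}
Let $B$ be acyclic, with associated Coxeter element $c$. The Hasse diagram $\Camb_c$ of the weak order on $c$-sortable elements, with its half-edges and its labeling $C_c$, is a descending reflection framework for $B$. This framework is exact, polyhedral and well-connected. It is complete when the Coxeter group is finite.
\end{theorem}

The proof in \cite{RS} draws on much of the theory developed in \cite{typefree}: the projection $\pi_\downarrow^c$, its compatibility with joins, the description of its fibers, and the analysis of cover reflections. We use none of this. Instead of verifying the Euler conditions for sortable elements at the end, we begin with arbitrary sets of roots that satisfy them. Such a set is $C_c(v)$ for some $v$ exactly when its nonpositive span contains finitely many positive roots, and these roots are then the inversions of $v$ (Proposition~\ref{bijection}). The cover relations and the fan follow quickly from this description.

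We close the introduction with two remarks. The first concerns sources. The closest precedent for Proposition~\ref{bijection} is the description by Speyer and Thomas \cite{ST} of the sets of $\mathbf c$-vectors for an acyclic matrix, which is proved using exceptional sequences in a derived category. Induction on length and rank is Reading's method \cite{R}, and the invariance \eqref{rotate} of the Euler form is in \cite{typefree}. For finite groups, Stump, Thomas and Williams \cite{STW} use a recurrence on factorizations of $c$ that parallels parts (1) and (2) of Lemma~\ref{peel}. The perturbation in Section~\ref{global sec} comes from the proof of well-connectedness in \cite{RS}.

The second remark concerns scope. We do not reprove the results of \cite{RS} on denominator vectors, nor the simple connectivity of the Cambrian framework, whose role there is to imply ampleness.

\section{Frameworks and their special types}\label{frame sec}

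This section recalls the definitions of \cite{RS} and records their immediate consequences.

\subsection{The axioms}\label{axiom sec}
Let $B=[b_{ij}]$ be an integer matrix indexed by a set $I$ of size $n$, with $\delta(i)b_{ij}=-\delta(j)b_{ji}$ for some positive numbers $\delta(i)$. Let $V$ be a real vector space with a basis of \newword{simple roots} $\alpha_i$. The \newword{simple co-roots} are $\alpha_i\ck=\alpha_i/\delta(i)$, and the dual basis $\rho_i$ of $V^*$ consists of the \newword{fundamental weights}. These three bases span the root, co-root and weight lattices. The formula $\omega(\alpha_i\ck,\alpha_j)=b_{ij}$ defines a skew-symmetric form on $V$. We write $[a]_+$ for $\max(a,0)$.

Let $G$ be a connected simple graph, to which we may attach \newword{half-edges} having only one end. Suppose that the set $I(v)$ of edges and half-edges at each vertex $v$ has $n$ elements. For $e\in I(v)$, let $C(v,e)$ and $C\ck(v,e)$ be vectors in $V$, and let $C(v)$ and $C\ck(v)$ be the sets of these vectors at $v$. If $\beta$ is a label, then $\beta\ck$ denotes the corresponding co-label. The triple $(G,C,C\ck)$ is a \newword{framework} for $B$ if the following conditions hold.

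\heading{Co-label condition:} Each $\beta\ck$ is a positive multiple of $\beta$.

\heading{Sign condition:} Each label $\beta$ is nonzero, and for some sign $\sgn(\beta)=\pm1$, the vector $\sgn(\beta)\beta$ is a nonnegative combination of simple roots.

\heading{Base condition:} At some vertex $v_b$, the labels are the simple roots and the co-labels are the simple co-roots. We use the labels to identify $I(v_b)$ with $I$.

\heading{Transition and Co-transition conditions:} Let $e$ join $v$ to $v'$, let $\beta=C(v,e)$ and let $\ep=\sgn(\beta)$. Then $e$ has label $-\beta$ and co-label $-\beta\ck$ at $v'$. For every other label $\gamma$ at $v$,
\begin{equation}\label{trans}
\gamma+[\ep\,\omega(\beta\ck,\gamma)]_+\beta\in C(v')\quad\text{and}\quad
\gamma\ck+[-\ep\,\omega(\gamma\ck,\beta)]_+\beta\ck\in C\ck(v').
\end{equation}

By induction on the distance from $v_b$, the sets $C(v)$ and $C\ck(v)$ are bases of the root and co-root lattices. If $\gamma\ck=a\gamma$, then skew-symmetry of $\omega$ shows that the second vector in \eqref{trans} is $a$ times the first. The two vectors are therefore attached to the same edge at $v'$. We obtain a bijection from $I(v)$ to $I(v')$ that fixes $e$ and matches labels that are congruent modulo $\beta$. Crossing $e$ in the other direction gives the inverse bijection. These bijections are the reindexing understood in Theorem~\ref{main}(2).

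Write $R(v,e)$ for the vectors of the basis of $V^*$ dual to $C\ck(v)$. They span the cone $\Cone(v)$ on which all labels at $v$ are nonnegative.

\subsection{Reflection frameworks and global conditions}\label{ref sec}
Define bilinear forms $K$ and $E$ by $K(\alpha_i\ck,\alpha_i)=2$ and $E(\alpha_i\ck,\alpha_i)=1$, and for $i\ne j$ by $K(\alpha_i\ck,\alpha_j)=-|b_{ij}|$ and $E(\alpha_i\ck,\alpha_j)=\min(b_{ij},0)$. Then
\[K(\beta,\gamma)=E(\beta,\gamma)+E(\gamma,\beta)\quad\text{and}\quad\omega(\beta,\gamma)=E(\beta,\gamma)-E(\gamma,\beta).\]
The reflections $s_i\colon\gamma\mapsto\gamma-K(\alpha_i\ck,\gamma)\alpha_i$ form a set $S$ that generates a Coxeter group $W$ preserving $K$. The \newword{roots} are the vectors $w\alpha_i$ for $w\in W$. A root $\beta$ has co-root $\beta\ck=2\beta/K(\beta,\beta)$ and reflection $\gamma\mapsto\gamma-K(\beta\ck,\gamma)\beta$.

A pair $(G,C)$ is a \newword{reflection framework} if its labels are roots, the labels at some vertex are the simple roots, and the following conditions hold.

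\heading{Euler conditions:} For each vertex $v$ and distinct $\beta,\gamma\in C(v)$:
\begin{enumerate}
\item[(E1)] If $\beta$ is positive and $\gamma$ is negative, then $E(\beta,\gamma)=0$.
\item[(E2)] If $\beta$ and $\gamma$ have the same sign, then $E(\beta,\gamma)\le0$.
\item[(E3)] Drawing an arrow from $\beta$ to $\gamma$ whenever $E(\beta,\gamma)\neq0$ produces no directed cycle on $C(v)$. In particular, $E(\beta,\gamma)E(\gamma,\beta)=0$.
\end{enumerate}

\heading{Reflection condition:} Let $e$ join $v$ to $v'$, and let $C(v,e)=\pm\beta$, where $\beta$ is a positive root with reflection $t$. For each $\gamma\in C(v)$, the set $C(v')$ contains $t\gamma$ if $\omega(\beta\ck,\gamma)\ge0$, and contains $\gamma$ otherwise.

\smallskip
Direct each edge of a framework away from the end at which its label is negative. The framework is \newword{descending} if only $v_b$ has all labels positive, no half-edge has a negative label, and there is no infinite directed path. It is \newword{complete} if it has no half-edges. It is \newword{exact} if it is ample and each of $C(v)$ and $C\ck(v)$ determines $v$. It is \newword{polyhedral} if the cones $\Cone(v)$ are distinct and any two meet in a common face, so that their faces form a fan. It is then \newword{well-connected} if, for each cone of this fan, the vertices whose cones contain it induce a connected subgraph of $G$.

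\section{Seeds from frameworks}

In this section we prove Theorem~\ref{main}, first along walks and then for $G$ itself.

\subsection{Principal coefficients}
A seed consists of a cluster $(z_p)$ and a $2n\times n$ matrix $[b_{pq}]$. The top half of the matrix is the exchange matrix. The bottom rows correspond to frozen variables $y_i$ for $i\in I$, and we let $z_p$ stand for the frozen variable when $p$ is a bottom row. The columns of the bottom half, read as simple root coordinates, are the \newword{$\mathbf c$-vectors}. The initial seed has cluster $(x_i)$, top half $B$ and bottom half the identity.

Mutation in direction $k$ is an involution. It negates row $k$ and column $k$, and it changes the other entries and the variable $z_k$ by
\begin{align}
b'_{pq}&=b_{pq}+b_{pk}[\ep b_{kq}]_++[-\ep b_{pk}]_+b_{kq},\label{bmut}\\
z_kz'_k&=\prod_p z_p^{[-\ep b_{pk}]_+}\cdot\Bigl(1+\prod_p z_p^{\ep b_{pk}}\Bigr).\label{zmut}
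\end{align}
Here $\ep$ may be taken to be either $1$ or $-1$, because $[a]_+-[-a]_+=a$.

Let $\hy_j=y_j\prod_ix_i^{b_{ij}}$, where the exponents are the entries of $B$. We write $x^\lambda$ for the monomial whose exponents are the fundamental weight coordinates of $\lambda$, and similarly $y^\beta$ and $\hy^\beta$ using simple root coordinates. Thus $\hy^\beta=y^\beta x^{\omega(\cdot,\beta)}$. The \newword{$\mathbf g$-vector} of a cluster variable is its degree in the grading with $\deg x_i=\rho_i$ and $\deg\hy_j=0$. Its \newword{$F$-polynomial} is its specialization at $x_i=1$ for all $i$. We quote the Laurent phenomenon in the following form \cite[Proposition~3.6]{FZ4}.

\begin{theorem}\label{laurent}
Every cluster variable lies in $\mathbb Z[x_i^{\pm1},y_i:i\in I]$.
\end{theorem}

\subsection{Walks}
Let $\U$ be the set of quotients $P/Q$, where $P$ and $Q$ are polynomials in variables $(u_i:i\in I)$ with nonnegative integer coefficients and constant term $1$. This is a multiplicative group. If $F\in\U$ and $m\ne1$ is a monomial, then $1+mF\in\U$.

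\begin{prop}\label{walk}
Mutate the initial seed along a walk in $G$ from $v_b$ to $v$. The resulting seed satisfies \textup{(3)} and \textup{(4)} of Theorem~\ref{main}, and its cluster variables are
\[z_e=x^{R(v,e)}F_e(\hy)\qquad\text{with }F_e\in\U.\]
\end{prop}

\begin{proof}
This holds for the empty walk. Assume it at $v$ and cross an edge $k$. Write $\beta_j$, $\beta_j\ck$ and $R_j$ for the labels, co-labels and dual basis at $v$, use primes at the new vertex, and take $\ep=\sgn(\beta_k)$. The vectors $\beta_k$ and $\beta_k\ck$ are negated, and for $j\ne k$,
\begin{equation}\label{step}
\beta_j'=\beta_j+[\ep b_{kj}]_+\beta_k,\qquad(\beta_j\ck)'=\beta_j\ck+[-\ep b_{jk}]_+\beta_k\ck.
\end{equation}
Expanding $\omega((\beta_p\ck)',\beta'_q)$ gives \eqref{bmut} when $p,q\neq k$, and gives $-b_{pq}$ otherwise. This proves (3). In a bottom row $p$ we have $[-\ep b_{pk}]_+=0$ by the choice of $\ep$, so \eqref{bmut} is the first formula of \eqref{step}. This proves (4).

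By \eqref{step}, the new dual basis has $R_j'=R_j$ for $j\neq k$ and $R'_k=-R_k+\sum_j[-\ep b_{jk}]_+R_j$. Also $\sum_jb_{jk}R_j=\omega(\cdot,\beta_k)$, since both sides have the value $b_{jk}$ on $\beta_j\ck$. Hence $\prod_pz_p^{b_{pk}}=\hy^{\beta_k}\prod_jF_j(\hy)^{b_{jk}}$. No frozen variable occurs in the first product in \eqref{zmut}, so $z'_k=x^{R'_k}F'_k(\hy)$ with
\[F_k'=F_k^{-1}\prod_jF_j^{[-\ep b_{jk}]_+}\cdot\Bigl(1+u^{\ep\beta_k}\prod_jF_j^{\ep b_{jk}}\Bigr).\]
By the Sign condition, $u^{\ep\beta_k}$ is a monomial other than $1$, so $F'_k\in\U$.
\end{proof}

Thus $z_e$ has $\mathbf g$-vector $R(v,e)$ and $F$-polynomial $F_e(y)$. By Theorem~\ref{laurent}, $F_e$ is a polynomial, and its constant term is $1$ because it lies in $\U$. This proves (5) and (6) along every walk.

\begin{remark}
Exchange matrices do not depend on coefficients, so (3) holds along walks for any choice of coefficients. This is \cite[Theorem~3.25]{RS}, where we understand the word ``covering'' to mean that $I(v)$ is matched with the directions of mutation at the seed.
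\end{remark}

\subsection{Closed walks}
A polynomial in $\U$ can have negative coefficients and can take values below $1$ at positive arguments, as $1-u+u^2=(1+u^3)/(1+u)$ shows. However, it stays away from zero.

\begin{lemma}\label{bound}
If $F\in\U$ is a polynomial, then $F$ is bounded below on $\mathbb R_{>0}^I$ by a positive constant.
\end{lemma}

\begin{proof}
Write $F=P/Q$ as in the definition of $\U$, and fix $u\in\mathbb R^I_{>0}$. For a nonzero polynomial $H$, let $m(H)$ be the largest value at $u$ of a monomial occurring in $H$, with its coefficient ignored. As for any notion of degree, $m(FQ)=m(F)m(Q)$, because the product of the two leading parts is nonzero. Since $F$ has constant term $1$, we have $m(F)\ge1$. Therefore
\[P(u)\ge m(P)\ge m(Q)\ge Q(u)/Q(1,\dots,1).\qedhere\]
\end{proof}

\begin{prop}\label{loop}
Mutation along a closed walk at $v_b$ returns the initial seed.
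\end{prop}

\begin{proof}
By Proposition~\ref{walk}, the walk returns the initial matrix, and it replaces $x_i$ by $x_i'=x_iF_i(\hy)$ for a polynomial $F_i\in\U$. The reversed walk is also a closed walk at $v_b$, so it has polynomials $\bar F_i\in\U$ of its own. It undoes the first walk, so $x_i=x_i'\bar F_i(\hy')$, where $\hy'$ is formed from $x'$ as $\hy$ is formed from $x$. Hence
\[F_i(\hy)\,\bar F_i(\hy')=1.\]
Set every $x_j$ equal to $1$ and let $y$ range over $\mathbb R_{>0}^I$. Then $\hy=y$, and $x'$ and $\hy'$ are positive. By Lemma~\ref{bound} applied to $\bar F_i$, the polynomial $F_i$ is bounded on $\mathbb R^I_{>0}$. It is therefore constant, so $F_i=1$ and $x_i'=x_i$.
\end{proof}

Given two walks from $v_b$ to $v$, apply Proposition~\ref{loop} to the first followed by the reverse of the second. Since mutation is an involution, the two walks produce the same seed, which we call $\Seed(v)$. Properties (1) and (2) hold by construction. This completes the proof of Theorem~\ref{main}.

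\section{The Cambrian construction}

In this section we prove Theorem~\ref{camb}. We first describe the label sets intrinsically, then find the edges, and finally treat the global conditions.

\subsection{Sortable elements and the Euler form}\label{sort sec}
We index simple roots by $S$. For $s\in S$, let $W_{\br s}$ be the subgroup generated by $S\setminus\set s$, and let $V_{\br s}$ be the span of the simple roots other than $\alpha_s$. For $w\in W$, let $\inv(w)$ be the set of positive roots $\beta$ such that $w^{-1}\beta$ is negative. We use the following standard facts \cite{BB,Kac}.
\begin{itemize}
\item Every root is positive or negative, and $s$ permutes the positive roots other than $\alpha_s$.
\item The set $\inv(w)$ determines $w$, and its size is the length $\ell(w)$. The (right) weak order is containment of these sets, and its covers have the form $wr<w$ with $r\in S$.
\item We have $w\ge s$ if and only if $\alpha_s\in\inv(w)$, in which case $sw\not\ge s$ and $\inv(w)=\set{\alpha_s}\cup s\inv(sw)$. Otherwise $sw\ge s$.
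\item The roots in $V_{\br s}$ are the roots of $W_{\br s}$, and an element of $W_{\br s}$ has the same set $\inv(w)$ in both groups.
\end{itemize}

We regard a Coxeter element $c$ as a word listing $S$. Let $E_c(\alpha_q,\alpha_r)$ be $0$, $\frac12K(\alpha_q,\alpha_r)$ or $K(\alpha_q,\alpha_r)$ according as $q$ precedes, equals or follows $r$ in $c$. Reversing $c$ transposes $E_c$. Put $\omega_c(\beta,\gamma)=E_c(\beta,\gamma)-E_c(\gamma,\beta)$. If $B$ is \newword{acyclic}, meaning that $I$ can be ordered so that $b_{ij}>0$ implies $i<j$, then the associated word $c=s_1\cdots s_n$ has $E_c=E$ and $\omega_c=\omega$.

\emph{From now on, $s$ denotes the first letter of $c$.} The word $sc$ is obtained by deleting that letter, and $scs$ by moving it to the end. For $\gamma\in V$, let $h(\gamma)$ be the coefficient of $\alpha_s$ in $\gamma$, and let $\bar\gamma=\gamma-h(\gamma)\alpha_s$. Put $d=E_c(\alpha_s,\alpha_s)>0$, so that $\alpha_s=d\alpha_s\ck$. Then
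\begin{gather}
E_c(\alpha_s,\gamma)=d\,h(\gamma),\qquad E_c(\gamma,\alpha_s)=-d\,h(s\gamma),\label{coef}\\
E_c(\gamma,\eta)=E_{sc}(\bar\gamma,\bar\eta)-d\,h(s\gamma)h(\eta),\label{split}\\
E_{scs}(s\gamma,s\eta)=E_c(\gamma,\eta).\label{rotate}
\end{gather}
Indeed, the first formula is the definition, and the second follows by subtracting it from $K(\alpha_s,\gamma)$. Bilinearity then gives \eqref{split}. Applied to the reverse of $scs$, formula \eqref{split} reads $E_{scs}(\gamma,\eta)=E_{sc}(\bar\gamma,\bar\eta)-d\,h(\gamma)h(s\eta)$, and \eqref{rotate} follows because $\overline{s\gamma}=\bar\gamma$.

The \newword{$c$-sorting word} of $v\in W$ is the lexicographically leftmost subword of $ccc\cdots$ that is a reduced word for $v$. The element $v$ is \newword{$c$-sortable} if a generator, once omitted, is never used again. In that case, $C_c(v)$ consists of the roots $a_1\cdots a_j\alpha_r$ for $r\in S$, where $a_1,\dots,a_j$ are the letters used before the first omission of $r$. The first letter of $ccc\cdots$ is used exactly when $v\ge s$, and what follows it is $scs$ repeated. The definitions therefore amount to the following recursion, which ends at the trivial group.
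\begin{itemize}
\item If $v\not\ge s$, then $v$ is $c$-sortable exactly when it is an $sc$-sortable element of $W_{\br s}$, and then $C_c(v)=\set{\alpha_s}\cup C_{sc}(v)$.
\item If $v\ge s$, then $v$ is $c$-sortable exactly when $sv$ is $scs$-sortable, and then $C_c(v)=sC_{scs}(sv)$.
\end{itemize}
Unless stated otherwise, inductions below are on $|S|+\ell(v)$, for all $c$ at once.

\subsection{Euler bases}\label{euler sec}
A \newword{$c$-Euler basis} is a set $C$ of $|S|$ roots satisfying (E1)--(E3) for the form $E_c$. It is a basis of $V$, because by (E3) its Gram matrix is triangular in a suitable order, with positive diagonal. Write $\pos(C)$ for the nonnegative span of $C$, and define
\[N(C)=\set{\beta\text{ a positive root}:-\beta\in\pos(C)}.\]

\begin{lemma}\label{peel}
Let $C$ be a set of $|S|$ roots.
\begin{enumerate}
\item Suppose $\alpha_s\in C$. Then $C$ is a $c$-Euler basis if and only if $C_0=C\setminus\set{\alpha_s}$ is an $sc$-Euler basis of $V_{\br s}$. In that case $N(C)=N(C_0)$.
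\item Suppose $\alpha_s\notin C$. Then $C$ is a $c$-Euler basis if and only if $sC$ is an $scs$-Euler basis. If so, and if $-\alpha_s\in C$, then every other $\gamma\in C$ satisfies
\begin{equation}\label{wall}
h(s\gamma)=0\ \text{ if $\gamma$ is positive},\qquad h(\gamma)=0\ \text{ if $\gamma$ is negative}.
\end{equation}
\item If $C$ is a $c$-Euler basis and $\alpha_s\notin C$, then $\alpha_s\in N(C)$, $\alpha_s\notin N(sC)$, and $N(C)=\set{\alpha_s}\cup sN(sC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that, for a root $\gamma\ne\pm\alpha_s$, both $h(\gamma)$ and $h(s\gamma)$ weakly have the sign of $\gamma$.

(1) By \eqref{coef}, conditions (E1) and (E2) for the ordered pair $(\alpha_s,\gamma)$ say that $h(\gamma)=0$. When this holds for all $\gamma\in C_0$, no arrow leaves $\alpha_s$, and the conditions for $(\gamma,\alpha_s)$ hold by \eqref{coef}. The remaining conditions are those for $C_0$. Finally, $h\ge0$ on $\pos(C)$, so a negative root in $\pos(C)$ has $h=0$ and lies in $\pos(C_0)$.

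(2) By \eqref{rotate}, condition (E3) is the same for $C$ and $sC$. So are (E1) and (E2), except for pairs $\set{-\alpha_s,\gamma}$, since no other root of $C$ changes sign. For such a pair, the two values of the form are
\[E_c(-\alpha_s,\gamma)=-d\,h(\gamma)\quad\text{and}\quad E_c(\gamma,-\alpha_s)=d\,h(s\gamma).\]
If $\gamma$ is positive, then $C$ requires the second value to vanish, while $sC$ requires both to be nonpositive. If $\gamma$ is negative, then $C$ requires both to be nonpositive, while $sC$ requires the first to vanish. In each case, both requirements are equivalent to \eqref{wall}.

(3) Write $\alpha_s=\sum_{\gamma\in C}m_\gamma\gamma$. By (E1) and \eqref{coef},
\begin{align*}
\sum_{\eta\text{ negative}}m_\eta E_c(\eta,\gamma)&=E_c(\alpha_s,\gamma)\le0&&\text{for negative }\gamma\in C,\\
\sum_{\eta\text{ positive}}m_\eta E_c(\gamma,\eta)&=E_c(\gamma,\alpha_s)\le0&&\text{for positive }\gamma\in C.
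\end{align*}
Suppose some negative $\gamma$ has $m_\gamma>0$. By (E3), we can choose such a $\gamma$ that receives no arrow from any other such root. By (E2), the first sum is then at least $m_\gamma E_c(\gamma,\gamma)>0$, which is a contradiction. The same argument with the arrows reversed applies to positive $\gamma$. Thus $-\alpha_s\in\pos(C)$. Since $C$ is a basis, $\alpha_s\notin\pos(C)$, and so $\alpha_s\notin N(sC)$. The last assertion holds because $s$ permutes the other positive roots.
\end{proof}

The recursion in the lemma is the recursion for sortable elements.

\begin{prop}\label{bijection}
The map $v\mapsto C_c(v)$ is a bijection from the $c$-sortable elements to the $c$-Euler bases $C$ with $N(C)$ finite. Moreover, $N(C_c(v))=\inv(v)$.
\end{prop}

\begin{proof}
Let $v$ be $c$-sortable. If $v\not\ge s$, then induction and Lemma~\ref{peel}(1) show that $C_c(v)$ is a $c$-Euler basis with $N(C_c(v))=\inv(v)$. If $v\ge s$, then by induction $C_{scs}(sv)$ is an $scs$-Euler basis with $N(C_{scs}(sv))=\inv(sv)$. Since $\alpha_s\notin\inv(sv)$, this basis omits $-\alpha_s$, so $C_c(v)$ omits $\alpha_s$. Parts (2) and (3) of the lemma now give the same conclusion. In particular, the map is injective.

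For surjectivity, we induct on $|S|+|N(C)|$. If $\alpha_s\in C$, then $C\setminus\set{\alpha_s}=C_{sc}(v)$ for some $v\in W_{\br s}$, and $C=C_c(v)$. Otherwise $sC=C_{scs}(u)$ for some $u$ with $\alpha_s\notin N(sC)=\inv(u)$. Then $su\ge s$ and $C=C_c(su)$.
\end{proof}

Let $\Cone^\circ_c(v)$ be the set of $\lambda\in V^*$ that are positive on all of $C_c(v)$.

\begin{lemma}\label{disjoint}
For each $c$-sortable $v$, the roots in $v^{-1}C_c(v)$ are positive. The cones $\Cone_c^\circ(v)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The first assertion is immediate from the recursion, since $v^{-1}\alpha_s$ is positive when $v\not\ge s$. Now let $\lambda\in\Cone_c^\circ(u)\cap\Cone_c^\circ(v)$. If $v\not\ge s$, then $\alpha_s\in C_c(v)$, so $\br{\lambda,\alpha_s}>0$. If $v\ge s$, then $\alpha_s\in N(C_c(v))$, so $\br{\lambda,\alpha_s}<0$. The same holds for $u$, so $u$ and $v$ are both above $s$ or both not. Passing to $s\lambda$ in the first case, and restricting $\lambda$ to $V_{\br s}$ in the second, we obtain $u=v$ by induction.
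\end{proof}

\subsection{Flips and covers}\label{flip sec}
Let $C$ be a $c$-Euler basis containing a negative root $-\beta$. The \newword{flip} of $C$ at $-\beta$ is obtained by replacing $-\beta$ with $\beta$, and each other $\gamma\in C$ with
\begin{equation}\label{flip}
\gamma'=\gamma-[\omega_c(\beta\ck,\gamma)]_+\beta.
\end{equation}
By (E1) and (E2), $E_c(\gamma,\beta)\ge0$. If this number is positive, then $E_c(\beta,\gamma)=0$ by (E3), so $\omega_c(\beta\ck,\gamma)<0$. If it is zero, then $\omega_c(\beta\ck,\gamma)=K(\beta\ck,\gamma)$. Writing $t$ for the reflection in $\beta$, we conclude that
\begin{equation}\label{refl}
\gamma'=t\gamma\ \text{ if }\omega_c(\beta\ck,\gamma)\ge0,\qquad\gamma'=\gamma\ \text{ otherwise}.
\end{equation}

\begin{prop}\label{down}
Let $v$ be $c$-sortable. The flip of $C_c(v)$ at any negative root $-\beta\in C_c(v)$ is $C_c(v')$ for a $c$-sortable element $v'<v$.
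\end{prop}

\begin{proof}
Write $C=C_c(v)$. We argue by induction.

\heading{Case 1:} $v\not\ge s$. Then $\beta\in V_{\br s}$, and \eqref{coef} gives $\omega_c(\beta,\alpha_s)=-d\,h(s\beta)\le0$. The flip therefore fixes $\alpha_s$, and we apply induction to $C_{sc}(v)$.

\heading{Case 2:} $v\ge s$ and $\beta\ne\alpha_s$. By \eqref{rotate}, the reflection $s$ carries the flip of $C$ at $-\beta$ to the flip of $C_{scs}(sv)$ at the negative root $-s\beta$. By induction, the latter is $C_{scs}(u)$ with $u<sv$. Then $u\not\ge s$, so $v'=su$ is as required.

\heading{Case 3:} $\beta=\alpha_s$. Let $\gamma$ and $\eta$ range over $C\setminus\set{-\alpha_s}$. By \eqref{coef}, we have $\omega_c(\alpha_s\ck,\gamma)=h(\gamma)+h(s\gamma)$. By \eqref{wall}, the positive part of this number is $h(\gamma)$, whichever sign $\gamma$ has. Thus $\gamma'=\bar\gamma$ and $h(\gamma)\ge0$. Also by \eqref{wall}, $\bar\gamma$ is $s\gamma$ or $\gamma$, so it is a root with the same sign as $\gamma$. Let $C_0$ be the set of these roots $\bar\gamma$.

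By \eqref{split} and \eqref{wall}, $E_{sc}(\bar\gamma,\bar\eta)=E_c(\gamma,\eta)$ unless $\gamma$ is negative and $\eta$ is positive. Such ordered pairs do not occur in (E1) or (E2), and in the presence of (E1) they lie on no directed cycle. Hence $C_0$ is an $sc$-Euler basis. Since $\bar\gamma=\gamma+h(\gamma)(-\alpha_s)\in\pos(C)$, we have $N(C_0)\subseteq\inv(v)\setminus\set{\alpha_s}$. By Proposition~\ref{bijection}, $C_0=C_{sc}(v')$ for some $v'<v$, and the flip is $\set{\alpha_s}\cup C_0=C_c(v')$.
\end{proof}

In the situation of the proposition, we write $v\to v'$.

\begin{prop}\label{covers}
In the weak order restricted to $c$-sortable elements, $v$ covers $v'$ if and only if $v\to v'$.
\end{prop}

\begin{proof}
We first show that, for $c$-sortable $u<v$, a sequence of arrows leads from $v$ to $u$. Say that a $c$-sortable element $z$ \emph{captures} $w\in W$ if all roots in $w^{-1}C_c(z)$ are positive. By Lemma~\ref{disjoint}, each $c$-sortable element captures itself, and each $w$ is captured by at most one $z$. (For the latter, consider the point $wp$, where $p\in V^*$ is positive on the simple roots.)

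Suppose $z$ captures $w$, and let $w'=wr<w$ with $r\in S$. Let $\beta=w'\alpha_r$, a positive root whose reflection $t$ satisfies $w'=tw$. For $\gamma\in C_c(z)\setminus\set{-\beta}$, the root $w^{-1}\gamma$ is positive and different from $\alpha_r$. So $(w')^{-1}$ sends each of $\gamma$, $t\gamma$ and $\beta$ to a positive root. If $-\beta\notin C_c(z)$, then $z$ captures $w'$. Otherwise the flip at $-\beta$ gives an arrow $z\to z'$, and $z'$ captures $w'$ by \eqref{refl}. Following a saturated chain in $W$ from $v$ down to $u$, we obtain the desired sequence of arrows.

Since arrows decrease in the weak order, every cover is an arrow. Conversely, suppose that $v\to v'$ is the flip at $-\beta$ and is not a cover. By the above, there is an arrow $v\to v_1$ with $v'<v_1$. It is the flip at some $-\beta_1\ne-\beta$. By \eqref{flip}, $-\beta_1\in\pos(C_c(v'))$, so $\beta_1\in\inv(v')\subseteq\inv(v_1)$. Then $-\beta_1\in\pos(C_c(v_1))$, which is impossible because $\beta_1$ belongs to the basis $C_c(v_1)$.
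\end{proof}

\begin{example}
Let $n=2$ and $b_{12}=-b_{21}=1$, so that $c=s_1s_2$. The sortable elements $1$, $s_2$, $s_1$, $s_1s_2$ and $s_1s_2s_1$ have the Euler bases
\[\set{\alpha_1,\alpha_2},\ \set{\alpha_1,-\alpha_2},\ \set{-\alpha_1,\alpha_1+\alpha_2},\ \set{\alpha_2,-\alpha_1-\alpha_2},\ \set{-\alpha_1,-\alpha_2}.\]
Flipping the last of these at $-\alpha_1$ is an instance of Case 3. It gives $s_1s_2s_1\to s_2$, a cover among sortable elements that is not a cover in $W$.
\end{example}

We can now assemble the framework. If $v\to v'$ is the flip at $-\beta$, label the corresponding edge of the Hasse diagram by $-\beta$ at $v$ and by $\beta$ at $v'$. The remaining roots of $C_c(v)$ and $C_c(v')$ agree modulo $\beta$ and are independent modulo $\beta$. Hence $\beta$ is the only root of $C_c(v')$ whose negative is in $C_c(v)$, which is how the labeling is defined in \cite{RS}. Since $\omega_c(\beta\ck,\gamma')=\omega_c(\beta\ck,\gamma)$, formula \eqref{flip} inverts to
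\begin{equation}\label{unflip}
\gamma=\gamma'+[\omega_c(\beta\ck,\gamma')]_+\beta.
\end{equation}
So the label of an edge at either end determines the other end, and distinct edges at a vertex have distinct labels. Attaching a half-edge for each unused root of $C_c(v)$ gives the pair $(\Camb_c,C_c)$ of Theorem~\ref{camb}.

The identity element is labeled by the simple roots. The Euler conditions hold by Proposition~\ref{bijection}, and the Reflection condition holds at both ends of each edge by \eqref{refl}. Take the co-labels to be the co-roots. The Transition condition is \eqref{flip} and \eqref{unflip}. The Co-transition condition follows by scaling, as in Section~\ref{axiom sec}, because $K(\gamma',\gamma')=K(\gamma,\gamma)$.

If all labels at $v$ are positive, then $\inv(v)=N(C_c(v))$ is empty, so $v$ is the identity. By Proposition~\ref{down}, every negative label lies on a full edge, and arrows decrease length. Thus the graph is connected, and $(\Camb_c,C_c)$ is a descending reflection framework.

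\subsection{The global conditions}\label{global sec}
The framework is ample by Theorem~\ref{main}, and hence exact by Proposition~\ref{bijection}. Its cones are distinct by Lemma~\ref{disjoint}.

Fix $p\in V^*$ positive on the simple roots, and let $\lambda\in\Cone(v)$. If $\lambda$ vanishes on a negative label $-\beta$ at $v$, follow the corresponding arrow $v\to v'$. By \eqref{flip}, $\Cone(v)$ and $\Cone(v')$ have the same facet in $\beta^\perp$, so the smallest face containing $\lambda$ is unchanged. Repeating this, we reach a vertex $z$ at which every label vanishing on $\lambda$ is positive. Then $\lambda+ap\in\Cone_c^\circ(z)$ for all small $a>0$. By Lemma~\ref{disjoint}, $z$ depends only on $\lambda$.

It follows that all cones containing $\lambda$ have the same smallest face containing $\lambda$, and that their vertices induce a connected subgraph. Taking $\lambda$ in the relative interior of $\Cone(u)\cap\Cone(v)$ shows that this intersection is a face of both cones. Taking $\lambda$ in the relative interior of any cone of the resulting fan gives well-connectedness.

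Finally, suppose $W$ is finite, so that every Euler basis comes from a sortable element. Negation exchanges $c$-Euler bases with Euler bases for the reversed word, whose skew form is $-\omega_c$. Given a positive $\beta\in C_c(v)$, apply Proposition~\ref{down} to $-C_c(v)$ at $-\beta$ and negate the result. This yields the $c$-Euler basis obtained from $C_c(v)$ by \eqref{unflip}, whose flip at $-\beta$ is $C_c(v)$. So $\beta$ labels a full edge, and the framework is complete. This completes the proof of Theorem~\ref{camb}.

\end{document}
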